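\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\A{\mathcal A}
\newcommand\K{\mathcal K}
\newcommand\T{\mathcal T}
\newcommand\F{\mathcal F}
\renewcommand\O{\mathcal O}
\newcommand\Kp{\mathscr K}
\newcommand\eps{\varepsilon}
\newcommand\De{\Delta}
\newcommand\ts{\otimes}
\newcommand\bn{\mathbf n}
\newcommand\uprod{{\textstyle\prod\nolimits^u_m}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sequence algebras and the quantitative K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
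We give a short proof of the theorem of Oyono-Oyono and Yu that filtered $C^*$-algebras with finite asymptotic nuclear decomposition satisfy the quantitative K\"unneth formula, and hence the K\"unneth formula. We show that the quantitative formula amounts to the vanishing of the ordinary $K$-theory of certain uniform products. This vanishing is obtained in a sequence algebra, where controlled Mayer-Vietoris pairs give rise to genuine ideals. No controlled Mayer-Vietoris sequence is needed, and the rescaling can always be taken equal to $1$.
\end{abstract}
\maketitle

\begin{flushleft}{\it Keywords: K\"unneth formula, quantitative $K$-theory, sequence algebras}

\medskip

{\it Mathematics Subject Classification: 19K35, 46L80}
\end{flushleft}

\tableofcontents

\section{Introduction}

Quantitative $K$-theory originates in \cite{Yu} and was developed for filtered $C^*$-algebras in \cite{OY15}. In \cite{OY19}, Oyono-Oyono and Yu proved that a filtered $C^*$-algebra with finite asymptotic nuclear decomposition satisfies a quantitative K\"unneth formula, which implies the usual one. They construct a controlled Mayer-Vietoris sequence and then carry out a controlled five lemma on explicit representatives. The closest later work is that of Willett \cite{Wi}, who obtains the ordinary formula for $C^*$-algebras with a uniform approximate ideal structure. His proof dispenses with filtrations, but it also builds approximate boundary classes by hand, and he asks for a softer argument.

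The purpose of this paper is to give such an argument for the full quantitative theorem, uniformly over families (Theorems \ref{thm-permanence} and \ref{thm-main}). It has two parts. First, the quantitative formula is equivalent to the vanishing of the ordinary $K$-theory of uniform products $\prod^u(A\ts B\ts\Kp)$, for all $B$ with $K_*(B)=0$. This removes both the control parameters and the five lemma. Second, Mayer-Vietoris pairs at scales $1,2,3,\dots$ together produce two genuine ideals in a subalgebra of a sequence algebra. The required vanishing then follows from the ordinary six-term sequence.

Several ingredients have precedents. The ordinary K\"unneth formula was restated as a vanishing property by Uuye \cite[Theorem 3.1]{Uu}, using the geometric resolutions of Schochet \cite{Sc}, and Theorem \ref{thm-criterion} is a quantitative version of this. Lemma \ref{lem-product} sharpens a lemma of \cite{OY17} on uniform products. The algebra $Z$ in Lemma \ref{lem-vanishing} is a variant of the one used to derive the classical Mayer-Vietoris sequence \cite{HRY}. Treating all scales at once and discarding finitely many of them is a known device in coarse homology, see \cite{BEKW,Bu}. From \cite{OY19} we take only definitions. Apart from standard $K$-theory, the proof of Theorem \ref{thm-main} uses the K\"unneth formula for bootstrap algebras and the basic properties of the morphisms from \cite{OY15} through which the quantitative formula is defined.

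\medskip

Section 2 reviews quantitative $K$-theory and relates it to the $K$-theory of uniform products. Section 3 contains the vanishing result for controlled Mayer-Vietoris pairs. In Section 4 we characterize the quantitative K\"unneth formula and deduce that it is stable under decomposition. The main theorem is proved in Section 5. We end with two applications, to uniform Roe algebras and to approximate ideal structures.

\section{Overview of quantitative $K$-theory}

This section fixes the definitions and expresses uniform quantitative statements in terms of ordinary $K$-theory. Tensor products of $C^*$-algebras are spatial, and separability is not assumed. We write $\Kp$ for the compact operators on $\ell^2(\N)$, $S=C_0(\R)$ and $SA=S\ts A$. A $C^*$-algebra is {\bf acyclic} if its $K$-theory vanishes. A homomorphism is a {\bf $K$-equivalence} if it induces an isomorphism in $K$-theory.

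\subsection{Quantitative $K$-groups}

A {\bf filtration} of a $C^*$-algebra $A$ is an increasing family $(A_r)_{r>0}$ of closed self-adjoint subspaces, with dense union, such that $A_rA_s\subseteq A_{r+s}$. Elements of $A_r$ have {\bf propagation} $r$. The algebra $A^+$ obtained by adjoining a new unit is filtered by $A_r^+=A_r+\C1$. For a closed subspace $V\subseteq A$ and a $C^*$-algebra $B$, we write $V\ts B$ for the closure of the algebraic tensor product in $A\ts B$. We filter $A\ts B$ by $(A_r\ts B)_{r>0}$.

Let $0<\eps<1/4$, and suppose first that $A$ has a unit lying in every $A_r$. An {\bf $\eps$-$r$-projection} is a self-adjoint matrix $p$ over $A_r$ with $\|p^2-p\|<\eps$. An {\bf $\eps$-$r$-unitary} is a matrix $u$ over $A_r$ with $\|u^*u-1\|<\eps$ and $\|uu^*-1\|<\eps$. As usual, we identify $p$ with $p\oplus0$ and $u$ with $u\oplus1$.
\begin{itemize}
\item $K_0^{\eps,r}(A)$ consists of the classes $[p,l]$, where $p$ is an $\eps$-$r$-projection and $l\in\N$. Here $[p,l]=[q,l']$ if, for some $k$, the matrices $p\oplus I_{k+l'}$ and $q\oplus I_{k+l}$ are homotopic through $\eps$-$r$-projections.
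\item $K_1^{\eps,r}(A)$ consists of the classes $[u]$ of $\eps$-$r$-unitaries, up to homotopy through $3\eps$-$2r$-unitaries.
\end{itemize}
These are abelian groups under block sum. For an arbitrary filtered algebra,
$$K_*^{\eps,r}(A)=\ker\big(K_*^{\eps,r}(A^+)\to K_*^{\eps,r}(\C)\big).$$
This is consistent with the unital case, where $A^+=A\oplus\C$. The evident {\bf structure maps} $K_*^{\eps,r}(A)\to K_*^{\eps',r'}(A)$, for $\eps\le\eps'$ and $r\le r'$, are all denoted by $\iota$. We write $\K_*(A)$ for the resulting system of groups.

\subsection{Uniform products and direct sums}

The {\bf uniform product} $\uprod D^m$ of a family of filtered $C^*$-algebras is the closure in $\prod_mD^m$ of $\bigcup_r\prod_mD^m_r$. It is filtered by the spaces $\prod_mD^m_r$. Products of normed spaces always consist of bounded families.

\begin{lemma}\label{lem-product}
For every family $(D^m)$ of filtered $C^*$-algebras and every $\eps\in(0,1/4)$, there is an isomorphism
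$$\Phi:\varinjlim_r\prod_mK_*^{\eps,r}(D^m)\longrightarrow K_*\big(\uprod (D^m\ts\Kp)\big).$$
It is natural for filtered homomorphisms and compatible with the structure maps that increase $\eps$.
\end{lemma}

\begin{proof}
By split exactness, each side is the kernel of the map induced by $(D^m)^+\to\C$. So it suffices to treat algebras with a unit in every $D^m_r$, and unital homomorphisms. Put $P=\uprod(D^m\ts\Kp)$. For a family $\bn=(n_m)$ of positive integers, put $R_\bn=\uprod M_{n_m}(D^m)$. These unital algebras form a directed family with dense union in $P$, and $M_k(R_\bn)=R_{k\bn}$. Hence $K_*(P)=\varinjlim_\bn K_*(R_\bn)$.

\smallskip
{\bf Step 1: definition of $\Phi$.} A family $p=(p_m)$ of $\eps$-$r$-projections lies in some $R_\bn$ and satisfies $\|p^2-p\|\le\eps<1/4$. Its spectral projection $\kappa(p)$ for $(1/2,\infty)$ gives a class $[p]\in K_0(P)$. Similarly, a family $u=(u_m)$ of $3\eps$-$2r$-unitaries is invertible in some $R_\bn$ and gives a class $[u]\in K_1(P)$. These classes are unchanged by coordinatewise stabilization and by conjugation with permutation matrices, so they are additive under coordinatewise block sum. Moreover, there is $\delta>0$, depending only on $\eps$, such that two families at distance at most $\delta$ have the same class, as one sees from the segment joining them.

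Suppose that, for each $m$, the matrices $p_m$ and $q_m$ are homotopic through $\eps$-$r$-projections. Choose points $p_m=p_m^0,p_m^1,\dots,p_m^{k_m}=q_m$ on the homotopy, with $k_m\ge2$ and consecutive distances at most $\delta$. Put $z_m=p_m^1\oplus\dots\oplus p_m^{k_m-1}$. Then
$$\|p_m\oplus z_m-z_m\oplus q_m\|\le\delta .$$
Thus $[p]+[z]=[z]+[q]$, and so $[p]=[q]$. The same argument applies to $3\eps$-$2r$-unitaries. Therefore
$$\Phi\big(([p_m,l_m])_m\big)=[p]-[(I_{l_m})_m],\qquad \Phi\big(([u_m])_m\big)=[u]$$
defines a homomorphism. It is clearly natural and compatible with the structure maps.

\smallskip
{\bf Step 2: surjectivity.} The group $K_*(P)$ is generated by classes of projections and unitaries in the algebras $R_\bn$. Approximating these by elements of finite propagation, self-adjoint in the first case, shows that they lie in the image.

\smallskip
{\bf Step 3: injectivity.} We use the following observation. If two elements of finite propagation are joined by a path in an open subset of $R_\bn$, or of its self-adjoint part, then they are joined there by a polygonal path whose vertices have finite propagation. All points of this path have a common propagation $r'$.

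Let $u$ be a family of $\eps$-$r$-unitaries with $[u]=0$. For large $\bn$, the unitary $u|u|^{-1}$ is homotopic to $1$ in $R_\bn$. Together with the path $u|u|^{-t}$, this joins $u$ to $1$ in the open set defined by $\|v^*v-1\|<3\eps$ and $\|vv^*-1\|<3\eps$. By the observation, there is $r'$ with $[u_m]=0$ in $K_1^{\eps,r'}(D^m)$ for all $m$.

Now let $p$ be a family of $\eps$-$r$-projections with $[p]=[(I_{l_m})]$. The set $\{t\in\R:|t^2-t|\le\eps\}$ is a union of two disjoint compact intervals. Choose a real polynomial $f$ that maps each of them into its own interior. The segment from $p_m$ to $f(p_m)$ consists of $\eps$-$(r\deg f)$-projections. So we may replace $p$ by $f(p)$ and assume that $\|p^2-p\|<\eps$ in $R_\bn$. After adding a family of identity matrices to both sides and enlarging $\bn$, the projections $\kappa(p)$ and $(I_{l_m})$ are homotopic in $R_\bn$. Together with the segment from $p$ to $\kappa(p)$, this joins $p$ to $(I_{l_m})$ in the open set of self-adjoint $q$ with $\|q^2-q\|<\eps$. By the observation, there is $r'$ with $[p_m,l_m]=0$ in $K_0^{\eps,r'}(D^m)$ for all $m$.
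\end{proof}

For a family with one member, the lemma says that $\varinjlim_rK_*^{\eps,r}(D)=K_*(D)$. For the constant filtrations $D^m_r=D^m$, it then gives the familiar formula
\begin{equation}\label{eq-product}
K_*\Big(\prod_m (D^m\ts\Kp)\Big)\cong\prod_mK_*(D^m).
\end{equation}

\begin{lemma}\label{lem-sum}
For a $c_0$-direct sum of filtered $C^*$-algebras, the natural map $\bigoplus_iK_*^{\eps,r}(D^i)\to K_*^{\eps,r}(\bigoplus_iD^i)$ is an isomorphism.
\end{lemma}

\begin{proof}
The coordinate projections give injectivity. After a small perturbation, a class on the right is represented by $a=e+a_1+\dots+a_k$, where $e$ is a scalar matrix and the $a_j$ are matrices over distinct summands. For each $j$, choose a path $w_j(t)$ of unitaries in $M_k(\C)$ that starts at $1$ and ends at a unitary conjugating the matrix unit $e_{jj}$ to $e_{11}$. The path
$$e\ts I_k+\sum_ja_j\ts w_j(t)e_{jj}w_j(t)^*$$
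joins $\bigoplus_j(e+a_j)$ to $a\oplus e\oplus\dots\oplus e$. In each coordinate it is a unitary conjugation, so it consists of $\eps$-$r$-projections, respectively $\eps$-$r$-unitaries. The scalar part of our class is zero in $K_*^{\eps,r}(\C)$. Hence the class is the sum of those defined by the $e+a_j$, with the same integer $l$ in the even case.
\end{proof}

\subsection{Controlled morphisms and quantitative isomorphisms}

By a {\bf quantitative object} we mean a system $\O=(O^{\eps,r},\iota)$ which, forgetting gradings, is isomorphic to $\K_*(D)$ for some filtered $D$. This is narrower than the notion in \cite{OY19}, but it covers all the objects needed here. Indeed, if $G$ is a free abelian group with basis $\Lambda$, then $\K_*(A)\ts G\cong\K_*(A\ts c_0(\Lambda))$ by Lemma \ref{lem-sum}.

A {\bf control pair} $(\alpha,k)$ consists of a number $\alpha>1$ and a function $\eps\mapsto k_\eps>1$ on $(0,\frac1{4\alpha})$ that is dominated by a non-increasing function. An {\bf $(\alpha,k)$-controlled morphism} $\F:\O\to\O'$ is a family of homomorphisms
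$$F^{\eps,r}:O^{\eps,r}\to O'^{\,\alpha\eps,k_\eps r}\qquad(0<\eps<\tfrac1{4\alpha},\ r>0)$$
that commute with the structure maps whenever this makes sense.

\begin{definition}
Let $\lambda\ge1$. A family $(\F_j:\O_j\to\O_j')_j$ of $(\alpha,k)$-controlled morphisms is a {\bf uniform family of quantitative isomorphisms with rescaling $\lambda$} if, for all $\eps<\frac1{4\alpha\lambda}$ and $s>0$, there is $s'\ge s$ such that the following hold for every $j$.
\begin{itemize}
\item[(QI)] If $x\in O_j^{\eps,s}$ and $F_j^{\eps,s}(x)=0$, then $\iota(x)=0$ in $O_j^{\lambda\eps,s'}$.
\item[(QS)] If $y\in O_j'^{\,\eps,s}$, then $\iota(y)=F_j^{\lambda\eps,s'}(x)$ for some $x\in O_j^{\lambda\eps,s'}$.
\end{itemize}
\end{definition}

Both conditions persist when $s'$ increases, and rescaling $1$ implies every other rescaling.

For a sequence $(\O_m)$ of quantitative objects, put
$$L(\O_m)=\varinjlim_r\prod_mO_m^{\eps,r}.$$
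By Lemma \ref{lem-product}, the structure maps identify these groups for all values of $\eps$. A sequence of $(\alpha,k)$-controlled morphisms $\F_m:\O_m\to\O_m'$ therefore induces a homomorphism $L(\F_m):L(\O_m)\to L(\O_m')$, which can be computed at any $\eps<\frac1{4\alpha}$.

\begin{lemma}\label{lem-formal}
For a family $(\F_j)$ of $(\alpha,k)$-controlled morphisms, the following are equivalent:
\begin{enumerate}
\item it is a uniform family of quantitative isomorphisms with some rescaling;
\item $L(\F_{j_m})$ is bijective for every sequence of indices $(j_m)_{m\in\N}$;
\item it is a uniform family of quantitative isomorphisms with rescaling $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1)$\Rightarrow$(2), apply (QI) and (QS) in each coordinate. The implication (3)$\Rightarrow$(1) is trivial. Assume (2), and fix $\eps<\frac1{4\alpha}$, $s>0$ and $\lambda=1$.

If no $s'$ satisfies (QI), choose for each $m$ an index $j_m$ and an element $x_m\in\ker F_{j_m}^{\eps,s}$ that is nonzero in $O_{j_m}^{\eps,s+m}$. Then $(x_m)$ is a nonzero element of $\ker L(\F_{j_m})$, a contradiction.

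If no $s'$ satisfies (QS), choose $j_m$ and $y_m\in O_{j_m}'^{\,\eps,s}$ such that $\iota(y_m)$ is not in the image of $F_{j_m}^{\eps,s+m}$. Since $L(\F_{j_m})$ is onto, there is a single $s'\ge s$ such that $\iota(y_m)$ is in the image of $F_{j_m}^{\eps,s'}$ for all $m$. This is a contradiction for $m\ge s'$.
\end{proof}

\section{Controlled Mayer-Vietoris pairs}

Here we show that acyclicity passes from the pieces of a decomposition to the whole algebra. Only ordinary $K$-theory is involved.

\subsection{Ideals in a sequence algebra}

For $C^*$-algebras $W_\nu$ indexed by a directed set, let
$$(W_\nu)_\infty=\varinjlim_\mu\prod_{\nu\ge\mu}W_\nu$$
be the algebra of bounded nets modulo those tending to zero. For a constant net we write $W_\infty$, and we embed $W$ in it diagonally. The main theorem only needs the index set $\N$. By continuity of $K$-theory, the coordinate projections induce a natural homomorphism
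\begin{equation}\label{eq-coordinates}
K_*\big((W_\nu)_\infty\big)\longrightarrow\varinjlim_\mu\prod_{\nu\ge\mu}K_*(W_\nu).
\end{equation}

\begin{lemma}\label{lem-vanishing}
Let $C_\nu,D_\nu,E_\nu$ be acyclic $C^*$-subalgebras of a $C^*$-algebra $W$, with $E_\nu\subseteq C_\nu\cap D_\nu$. Suppose that there are a $C^*$-algebra $Q$ with $W\subseteq Q\subseteq W_\infty$ and closed ideals $I,J$ of $Q$ such that
$$Q=I+J,\qquad I\subseteq(C_\nu)_\infty,\qquad J\subseteq(D_\nu)_\infty,\qquad I\cap J\subseteq(E_\nu)_\infty .$$
Then $W$ is acyclic.
\end{lemma}

\begin{proof}
Define
\begin{align*}
Z_\nu&=\{f\in SW:\ f(t)\in C_\nu\text{ for }t<0,\ \ f(0)\in E_\nu,\ \ f(t)\in D_\nu\text{ for }t>0\},\\
Z&=\{f\in SQ:\ f(t)\in I\text{ for }t\le0,\ \ f(t)\in J\text{ for }t\ge0\}.
\end{align*}
Evaluation at $0$ gives an extension $0\to SC_\nu\oplus SD_\nu\to Z_\nu\to E_\nu\to0$, so $Z_\nu$ is acyclic. Since $Q=I+J$, the map $Q\to Q/I\oplus Q/J$ is onto. Restriction to the two half-lines therefore gives an extension
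$$0\to Z\to SQ\to C_0((-\infty,0],Q/I)\oplus C_0([0,\infty),Q/J)\to0 .$$
The quotient is contractible, so $K_*(Z)\to K_*(SQ)$ is onto.

Let $\theta:S(W_\infty)\to(SW)_\infty$ be the homomorphism $g\ts[w_\nu]\mapsto[g\ts w_\nu]$. The algebra $Z$ is the closed span of
$$C_0(-\infty,0)\ts I,\qquad C_0(0,\infty)\ts J,\qquad S\ts(I\cap J).$$
By hypothesis, $\theta$ maps each of these into $(Z_\nu)_\infty$.

Let $x\in K_*(SW)$. Its image in $K_*(SQ)$ comes from $K_*(Z)$. Applying $\theta$, we see that its diagonal image in $K_*((SW)_\infty)$ comes from $K_*((Z_\nu)_\infty)$. As all $K_*(Z_\nu)$ vanish, naturality of \eqref{eq-coordinates} shows that the constant net $(x)_\nu$ is eventually zero. Hence $x=0$.
\end{proof}

\subsection{Controlled nuclear Mayer-Vietoris pairs}

\begin{definition}\label{def-pair}
Let $A$ be a filtered $C^*$-algebra. An {\bf $r$-controlled nuclear Mayer-Vietoris pair with coercivity $c$} is a quadruple $(\De_1,\De_2,A_{\De_1},A_{\De_2})$, where the $\De_i$ are closed subspaces of $A_r$ and the $A_{\De_i}$ are $C^*$-subalgebras of $A$, such that:
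\begin{enumerate}
\item[(a)] for every $C^*$-algebra $B$ and every $s\le r$, each $x\in A_s\ts B$ is a sum $x_1+x_2$ with $x_i\in(\De_i\ts B)\cap(A_s\ts B)$ and $\|x_i\|\le c\|x\|$;
\item[(b)] $A_{5r}^+\De_iA_{5r}^+\subseteq A_{\De_i}$ for $i=1,2$;
\item[(c)] $A_{\De_1}$, $A_{\De_2}$ and $A_{\De_1}\cap A_{\De_2}$ are filtered by their intersections with the spaces $A_s$.
\end{enumerate}
We call the three filtered algebras in (c) the {\bf pieces} of the pair.
\end{definition}

\begin{remark}
In \cite{OY19}, the $\De_i$ are also required to be self-adjoint, and the pairs $(A_{\De_1}\cap A_s,A_{\De_2}\cap A_s)$ to have the complete intersection approximation property. That property implies the density required in (c) for $A_{\De_1}\cap A_{\De_2}$, and we have no other use for it. So every pair in the sense of \cite{OY19} is a pair in the above sense.
\end{remark}

Since $\De_i\subseteq A_r$, condition (b) gives
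\begin{equation}\label{eq-words}
\begin{split}
A_r^+\De_iA_r^+&\subseteq A_{\De_i}\cap A_{3r},\\
A_r^+\De_1A_r^+\De_2A_r^+&\subseteq A_{\De_1}\cap A_{\De_2}\cap A_{5r}.
\end{split}
\end{equation}

\begin{proposition}\label{prop-vanishing}
Let $(A^m)$ be a sequence of filtered $C^*$-algebras, let $B$ be a $C^*$-algebra and let $c>0$. For all $m$ and all integers $n\ge1$, let $(\De_1^{m,n},\De_2^{m,n},C^{m,n},D^{m,n})$ be an $n$-controlled nuclear Mayer-Vietoris pair for $A^m$ with coercivity $c$. Suppose that, for every $n$, the algebras
$$C_n=\uprod (C^{m,n}\ts B),\quad D_n=\uprod (D^{m,n}\ts B),\quad E_n=\uprod\big((C^{m,n}\cap D^{m,n})\ts B\big)$$
are acyclic. Then $W=\uprod(A^m\ts B)$ is acyclic.
\end{proposition}

\begin{proof}
Write $W_s=\prod_m(A^m_s\ts B)$ for the filtration of $W$, and put
$$X_n=\prod_m(\De_1^{m,n}\ts B),\qquad Y_n=\prod_m(\De_2^{m,n}\ts B).$$
Applying \eqref{eq-words} to elementary tensors in each coordinate, we get
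\begin{equation}\label{eq-words2}
W_n^+X_nW_n^+\subseteq C_n,\quad W_n^+Y_nW_n^+\subseteq D_n,\quad W_n^+X_nW_n^+Y_nW_n^+\subseteq E_n .
\end{equation}

Let $Q_0\subseteq W_\infty$ be the $*$-algebra of classes of bounded sequences $(x_n)$ contained in a single $W_s$. Its closure $Q$ contains $W$. Let $X\subseteq Q_0$ be the set of classes of such sequences with $x_n\in X_n$ for all $n$, and define $Y$ likewise. Let $I$ and $J$ be the closed spans of $Q_0^+XQ_0^+$ and $Q_0^+YQ_0^+$. These are ideals of $Q$.

Condition (a), applied for every $m$ and every $n\ge s$, gives $Q_0=X+Y$. A sum of closed ideals is closed, so $Q=I+J$. Also $I\cap J=\overline{IJ}$ is the closed span of $Q_0^+XQ_0^+YQ_0^+$. An element of $Q_0^+$ is represented by a sequence whose $n$-th term lies in $W_n^+$ for all large $n$. Hence \eqref{eq-words2} gives
$$I\subseteq(C_n)_\infty,\qquad J\subseteq(D_n)_\infty,\qquad I\cap J\subseteq(E_n)_\infty,$$
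and Lemma \ref{lem-vanishing} applies.
\end{proof}

\section{The quantitative K\"unneth formula}

We now recall the quantitative K\"unneth formula and restate it as an acyclicity property. Its stability under decomposition then follows at once from Proposition \ref{prop-vanishing}.

\subsection{The quantitative external product}

We identify $K_*(B)$ with $KK_*(\C,B)$. By \cite[Section 4]{OY15}, see in particular Theorem 4.4 and Lemma 4.6 there, there is a control pair $(\alpha,k)$ such that each filtered $C^*$-algebra $A$ and each $y\in K_*(B)$ determine an $(\alpha,k)$-controlled morphism $\T_A(y):\K_*(A)\to\K_*(A\ts B)$ with the following properties.
\begin{itemize}
\item[(T1)] $\T_A(y)$ is additive in $y$ and induces the external product with $y$ in $K$-theory.
\item[(T2)] $\T_A(g_*y)=(1\ts g)_*\circ\T_A(y)$ for every homomorphism $g:B\to B'$.
\item[(T3)] If $B$ is $\C$ or $S$ and $y$ generates $K_*(B)$, then $\T_A(y)$ has an $(\alpha,k)$-controlled inverse. This means that, for a control pair $(\alpha',k')$ independent of $A$, both composites agree with the structure map as maps from level $(\eps,r)$ to level $(\alpha'\eps,k'_\eps r)$.
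\end{itemize}
The formula $x\ts y\mapsto\T_A(y)(x)$ defines a controlled morphism, natural in $B$,
$$\Omega_{A,B}:\K_*(A)\ts K_*(B)\longrightarrow\K_*(A\ts B).$$

\begin{definition}[\cite{OY19}]
A family $\A$ of filtered $C^*$-algebras satisfies the {\bf quantitative K\"unneth formula with rescaling $\lambda$} if, for every $C^*$-algebra $B$ with $K_*(B)$ free, $(\Omega_{A,B})_{A\in\A}$ is a uniform family of quantitative isomorphisms with rescaling $\lambda$. A single algebra is regarded as a family with one member.
\end{definition}

\subsection{A criterion in ordinary $K$-theory}

\begin{theorem}\label{thm-criterion}
For a family $\A$ of filtered $C^*$-algebras, the following are equivalent:
\begin{enumerate}
\item $\A$ satisfies the quantitative K\"unneth formula with some rescaling;
\item $\uprod(A^m\ts B\ts\Kp)$ is acyclic for every sequence $(A^m)$ in $\A$ and every acyclic $C^*$-algebra $B$;
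\item $\A$ satisfies the quantitative K\"unneth formula with rescaling $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a sequence $(A^m)$ in $\A$, put
$$U(B)=\uprod(A^m\ts B\ts\Kp),\qquad H(B)=K_*(U(B)).$$
For $K_*(B)$ free, put $G(B)=L\big(\K_*(A^m)\ts K_*(B)\big)$. By Lemma \ref{lem-product}, the morphisms $\Omega_{A^m,B}$ induce a natural map $\Omega_B:G(B)\to H(B)$. By Lemma \ref{lem-formal}, each of (1) and (3) says that $\Omega_B$ is bijective for all sequences and all such $B$. This implies (2), because $G(B)=0$ when $B$ is acyclic. Conversely, assume (2) and fix the sequence.

\smallskip
{\bf Step 1: $H$ turns $K$-equivalences into isomorphisms.} Let
$$0\to N\to B\xrightarrow{\ q\ }B/N\to0$$
be an extension with a completely positive contractive section $\sigma$. The completely bounded maps $\sigma:B/N\to B$ and $1-\sigma q:B\to N$ act coordinatewise on uniform products. It follows that $0\to U(N)\to U(B)\to U(B/N)\to0$ is exact. If $N$ is acyclic, then (2) shows that $H(q)$ is bijective.

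Now let $\phi:B'\to B$ be a $K$-equivalence, with mapping cylinder
$$M=\{(b',f)\in B'\oplus C([0,1],B):f(0)=\phi(b')\}.$$
The map $q_0(b',f)=b'$ is split by $j(b')=(b',\phi(b'))$ and has contractible kernel. The map $q_1(b',f)=f(1)$ has the section $b\mapsto(0,t\mapsto tb)$. Its kernel is the mapping cone of $\phi$, which is acyclic. So $H(q_0)$ and $H(q_1)$ are bijective, and hence so are $H(j)$ and $H(\phi)=H(q_1)H(j)$.

\smallskip
{\bf Step 2: $\Omega_F$ is bijective when $F=\bigoplus_iF_i$ with each $F_i$ equal to $\C$ or $S$.} Let $y_i$ generate $K_*(F_i)$. By Lemma \ref{lem-sum} and (T2), $\Omega_{A^m,F}$ identifies with $\bigoplus_i\T_{A^m}(y_i)$. By (T3), it has a controlled inverse with control independent of $m$. These inverses induce an inverse of $\Omega_F$.

\smallskip
{\bf Step 3: the general case.} Let $K_*(B)$ be free. If the classes $[p_i]-l_i[1]$ form a basis of $K_0(B)$, then $[1]$ and the $[p_i]$ form a basis of $K_0(B^+)$. Thus $K_*(B^+)$ has a basis consisting of classes of projections and unitaries. A projection defines a homomorphism $\C\to M_n(B^+)$. A unitary defines, by functional calculus, a homomorphism $S\cong C_0(\mathbb T\setminus\{1\})\to M_n(B^+)$. Placing these homomorphisms along the diagonal, we obtain $K$-equivalences
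$$F\longrightarrow B^+\ts\Kp(\mathscr H)\longleftarrow B^+ .$$
Here $F$ is as in Step 2, $\mathscr H$ is a suitable Hilbert space, and the second map is a corner embedding. The functor $G$ obviously turns $K$-equivalences into isomorphisms, and so does $H$ by Step 1. Hence $\Omega_{B^+}$ is bijective by Step 2. Finally, $G$ and $H$ are exact on the split extension $0\to B\to B^+\to\C\to0$, and $\Omega_\C$ is bijective. So $\Omega_B$ is bijective.
\end{proof}

From now on we need not mention the rescaling.

\subsection{Stability under controlled Mayer-Vietoris pairs}

\begin{definition}\label{def-decompose}
A family $\A$ of filtered $C^*$-algebras {\bf decomposes} over a class $\mathcal C$ of families if there is $c>0$ with the following property. For every $r>0$ there is a family $\mathcal B_r\in\mathcal C$ such that each $A\in\A$ has an $r$-controlled nuclear Mayer-Vietoris pair with coercivity $c$ whose pieces belong to $\mathcal B_r$.
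\end{definition}

\begin{theorem}\label{thm-permanence}
If $\A$ decomposes over a class of families that satisfy the quantitative K\"unneth formula, then $\A$ satisfies the quantitative K\"unneth formula.
\end{theorem}

\begin{proof}
Let $(A^m)$ be a sequence in $\A$ and let $B$ be acyclic. For all $m$ and $n$, choose an $n$-controlled pair for $A^m$ with coercivity $c$ and pieces in $\mathcal B_n$. Theorem \ref{thm-criterion}, applied to each $\mathcal B_n$, gives the hypothesis of Proposition \ref{prop-vanishing} with $B\ts\Kp$ in place of $B$. So $\uprod(A^m\ts B\ts\Kp)$ is acyclic, and Theorem \ref{thm-criterion} applies to $\A$.
\end{proof}

A finite family satisfies the formula as soon as its members do. Theorem \ref{thm-permanence} therefore includes the permanence theorem for a single algebra proved in \cite{OY19}.

\section{$C^*$-algebras with finite asymptotic nuclear decomposition}

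In this last section we treat the initial step of the induction and prove the main theorem. We say that $A$ satisfies the (ordinary) {\bf K\"unneth formula} if the external product $K_*(A)\ts K_*(B)\to K_*(A\ts B)$ is bijective whenever $K_*(B)$ is free. In particular, $A\ts B$ is then acyclic for every acyclic $B$.

\subsection{Locally bootstrap families}

The bootstrap class is the smallest class of separable nuclear $C^*$-algebras that contains $\C$ and is closed under countable inductive limits, $KK$-equivalence and the two-out-of-three property for extensions. Its members satisfy the K\"unneth formula \cite{Sc}, \cite[Theorem 23.1.3]{Bl}.

\begin{definition}\label{def-bootstrap}
A family $\A$ of filtered $C^*$-algebras is {\bf uniformly locally bootstrap} if for every $s>0$ there is $r\ge s$ such that each $A\in\A$ has a $C^*$-subalgebra $A^{(s)}$ in the bootstrap class with $A_s\subseteq A^{(s)}\subseteq A_r$.
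\end{definition}

\begin{proposition}\label{prop-base}
A uniformly locally bootstrap family satisfies the quantitative K\"unneth formula. The same holds if the algebras $A^{(s)}$ are only assumed to satisfy the ordinary K\"unneth formula.
\end{proposition}

\begin{proof}
Let $(A^m)$ be a sequence in the family, let $B$ be acyclic, and put $W=\uprod(A^m\ts B\ts\Kp)$. The subalgebra
$$N_s=\prod_m\big((A^m)^{(s)}\ts B\ts\Kp\big)$$
is acyclic by \eqref{eq-product}, and $W_s\subseteq N_s\subseteq W_r$. Hence the $N_s$ form a directed family with dense union in $W$. So $W$ is acyclic, and Theorem \ref{thm-criterion} applies.
\end{proof}

\subsection{The main theorem}

\begin{definition}[\cite{OY19}]
Let $\mathcal C^{(0)}_{fand}$ be the class of uniformly locally bootstrap families, and let $\mathcal C^{(n)}_{fand}$ be the class of families that decompose over $\mathcal C^{(n-1)}_{fand}$. A filtered $C^*$-algebra $A$ has {\bf finite asymptotic nuclear decomposition} if $\{A\}$ belongs to $\mathcal C^{(n)}_{fand}$ for some $n$.
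\end{definition}

\begin{theorem}\label{thm-main}
For every $n$, each family in $\mathcal C^{(n)}_{fand}$ satisfies the quantitative K\"unneth formula with rescaling $1$. In particular, so does every filtered $C^*$-algebra with finite asymptotic nuclear decomposition.
\end{theorem}

\begin{proof}
Argue by induction on $n$. The case $n=0$ is Proposition \ref{prop-base}, and the inductive step is Theorem \ref{thm-permanence}. The rescaling is $1$ by Theorem \ref{thm-criterion}.
\end{proof}

\begin{corollary}
Let $A$ be a filtered $C^*$-algebra with finite asymptotic nuclear decomposition. Then every $C^*$-algebra $B$ gives a natural exact sequence
$$0\to K_*(A)\ts K_*(B)\to K_*(A\ts B)\to\operatorname{Tor}(K_*(A),K_*(B))\to0 .$$
\end{corollary}

\begin{proof}
Suppose that $K_*(B)$ is free. By (T1) and Lemma \ref{lem-product}, the limit of $\Omega_{A,B}$ as $r\to\infty$ is the external product, and (QI) and (QS) show that it is bijective. So $A$ satisfies the K\"unneth formula. By Schochet's geometric resolutions, this implies the exact sequence for arbitrary $B$; see the proof of \cite[Theorem 4.1]{Sc}, or \cite[Theorem 3.3]{CEO} and \cite[Theorem 3.1]{Uu}.
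\end{proof}

\subsection{Two applications}

The first application recovers the result of \cite{OY19} on uniform Roe algebras. For a metric space $X$, in which infinite distances are allowed, $C_u^*(X)$ is the closure of the bounded operators of finite propagation on $\ell^2(X)$, filtered by propagation.

Let $\Sigma$ be a discrete metric space with bounded geometry. Following \cite{GTY}, a family $\mathcal Y$ of subsets of $\Sigma$ is in $\mathfrak D_0$ if its members have uniformly bounded diameters. For an ordinal $\gamma>0$, it is in $\mathfrak D_\gamma$ if for every $R$ there are $\beta<\gamma$ and $\mathcal Z\in\mathfrak D_\beta$ such that each $Y\in\mathcal Y$ is a union $Y^1\cup Y^2$, where each $Y^i$ is a union of members of $\mathcal Z$ at mutual distances greater than $R$. The space $\Sigma$ has {\bf finite decomposition complexity} if $\{\Sigma\}$ is in some $\mathfrak D_\gamma$. This holds when $\Sigma$ has finite asymptotic dimension \cite[Theorem 4.1]{GTY}.

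\begin{theorem}
If $\Sigma$ has bounded geometry and finite decomposition complexity, then $C_u^*(\Sigma)$ satisfies the quantitative K\"unneth formula.
\end{theorem}

\begin{proof}
Write $N_t(Y)$ for the closed $t$-neighborhood of $Y$ in $\Sigma$. Let $\A(\mathcal Y,t)$ be the family of algebras $C_u^*(\bigsqcup_kX_k)$, where the countably many $X_k$ are placed at infinite distance from each other and $X_k\subseteq N_t(Y_k)$ for some $Y_k\in\mathcal Y$. We show by induction on $\gamma$ that $\A(\mathcal Y,t)$ satisfies the formula for all $\mathcal Y\in\mathfrak D_\gamma$ and $t\ge0$.

For $\gamma=0$, the sets $X_k$ have uniformly bounded diameters and cardinalities. The algebras then have uniformly bounded propagation and are finite sums of matrix algebras over commutative $C^*$-algebras. So Proposition \ref{prop-base} applies with $A^{(s)}=A$.

Let $\gamma>0$ and $r>0$, and choose $\mathcal Z$ for $R=2t+12r$. For $A=C_u^*(\bigsqcup_kX_k)$, write $Y_k^i=\bigcup_jZ^i_{kj}$ accordingly, and put
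$$U^i=\bigsqcup_k\bigcup_j\big(X_k\cap N_t(Z^i_{kj})\big),\qquad V^i_{kj}=X_k\cap N_{t+6r}(Z^i_{kj}).$$
The sets $U^1$ and $U^2$ cover $\bigsqcup_kX_k$, and for fixed $i$ the $V^i_{kj}$ are disjoint. Let $\De_i=\chi_{U^i}A_r$, and let $A_{\De_i}$ consist of the elements of $A$ supported in $\bigcup_{k,j}V^i_{kj}\times V^i_{kj}$. The splitting $x=\chi_{U^1}x+(1-\chi_{U^1})x$ gives condition (a) of Definition \ref{def-pair} with $c=1$, and (b) follows by looking at supports. Compression to diagonal blocks increases neither norm nor propagation. Hence (c) holds, and the pieces are
$$C_u^*\Big(\bigsqcup_{k,j}V^1_{kj}\Big),\qquad C_u^*\Big(\bigsqcup_{k,j}V^2_{kj}\Big),\qquad C_u^*\Big(\bigsqcup_{k,j,l}(V^1_{kj}\cap V^2_{kl})\Big).$$
They belong to $\A(\mathcal Z,t+6r)$, so Theorem \ref{thm-permanence} completes the induction.
\end{proof}

The second application concerns algebras without a filtration. Following \cite{Wi}, $A$ has an {\bf approximate ideal structure} over a set of pairs $(C,D)$ of $C^*$-subalgebras if, for every finite $\Lambda\subseteq A$ and $\delta>0$, there are a pair $(C,D)$ in the set and a positive contraction $h$ in the multiplier algebra of $A$ such that, for all $a\in\Lambda$:
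\begin{itemize}
\item $\|[h,a]\|<\delta$;
\item $ha$ is within $\delta$ of $C$, and $(1-h)a$ is within $\delta$ of $D$;
\item $h(1-h)a$ and $h^2(1-h)a$ are within $\delta$ of $C\cap D$.
\end{itemize}
The next statement is proved in \cite{Wi} under an additional uniformity hypothesis on the pairs.

\begin{theorem}
Suppose that $A$ has an approximate ideal structure over a set of pairs $(C,D)$ such that $C$, $D$ and $C\cap D$ satisfy the K\"unneth formula. Then $A$ satisfies the K\"unneth formula.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.1]{Uu}, it suffices to show that $W=A\ts B$ is acyclic whenever $B$ is. Choose $h_\nu,C_\nu,D_\nu$ for each $\nu=(\Lambda,\delta)$. The net $(h_\nu\ts1)$ defines a multiplier $h$ of $W_\infty$ that commutes with $W$. Let $Q$, $I$ and $J$ be the images of
$$C[0,1]\ts W,\qquad C_0(0,1]\ts W,\qquad C_0[0,1)\ts W$$
under the homomorphism $f\ts w\mapsto f(h)w$. Then $Q=I+J$, and $I\cap J=\overline{IJ}$ is the image of $C_0(0,1)\ts W$. By the Stone-Weierstrass theorem, the $C^*$-algebra $I$ is generated by $hW$, the algebra $J$ by $(1-h)W$, and $I\cap J$ by $h(1-h)W$ and $h^2(1-h)W$. Checking on elementary tensors, we find that they are contained in $(C_\nu\ts B)_\infty$, $(D_\nu\ts B)_\infty$ and $((C_\nu\cap D_\nu)\ts B)_\infty$ respectively. Lemma \ref{lem-vanishing} applies.
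\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem{Bu} U. Bunke, \emph{Finite asymptotic dimension and the coarse assembly map}, arXiv:2412.10746.

\bibitem{BEKW} U. Bunke, A. Engel, D. Kasprowski and C. Winges, \emph{Coarse homology theories and finite decomposition complexity}, Algebr. Geom. Topol. 19 (2019), 3033--3074.

\bibitem{CEO} J. Chabert, S. Echterhoff and H. Oyono-Oyono, \emph{Going-down functors, the K\"unneth formula, and the Baum-Connes conjecture}, Geom. Funct. Anal. 14 (2004), 491--528.

\bibitem{GTY} E. Guentner, R. Tessera and G. Yu, \emph{Discrete groups with finite decomposition complexity}, Groups Geom. Dyn. 7 (2013), 377--402.

\bibitem{HRY} N. Higson, J. Roe and G. Yu, \emph{A coarse Mayer-Vietoris principle}, Math. Proc. Cambridge Philos. Soc. 114 (1993), 85--97.

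\bibitem{OY15} H. Oyono-Oyono and G. Yu, \emph{On quantitative operator $K$-theory}, Ann. Inst. Fourier 65 (2015), 605--674.

\bibitem{OY17} H. Oyono-Oyono and G. Yu, \emph{Persistence approximation property and controlled operator $K$-theory}, M\"unster J. Math. 10 (2017), 201--268.

\bibitem{OY19} H. Oyono-Oyono and G. Yu, \emph{Quantitative $K$-theory and the K\"unneth formula for operator algebras}, J. Funct. Anal. 277 (2019), 2003--2091; arXiv:1608.02725.

\bibitem{Sc} C. Schochet, \emph{Topological methods for $C^*$-algebras II: geometric resolutions and the K\"unneth formula}, Pacific J. Math. 98 (1982), 443--458.

\bibitem{Uu} O. Uuye, \emph{A note on the K\"unneth theorem for nonnuclear $C^*$-algebras}, arXiv:1111.7228.

\bibitem{Wi} R. Willett, \emph{Approximate ideal structures and $K$-theory}, New York J. Math. 27 (2021), 1--52; arXiv:1908.09241.

\bibitem{Yu} G. Yu, \emph{The Novikov conjecture for groups with finite asymptotic dimension}, Ann. of Math. 147 (1998), 325--355.

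\end{thebibliography}

\end{document}
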